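\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\title[Very weak solutions with small singular sets]{Very weak solutions of the $p$-Laplace equation\\ with small singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Tione disproved the conjecture of Iwaniec and Sbordone with a very weak solution of the $p$-Laplace equation whose energy is infinite on every ball. We show that the conjecture fails even for solutions which are classical outside a very small set. For every $p>2$ and every $n\ge 2$, we construct a very weak solution of infinite energy which is $p$-harmonic off a Cantor set of Hausdorff dimension less than one. For $1<p<2$ we obtain a singular set of dimension less than $n-1$, and non-uniqueness in $W^{1,r}$ for the Dirichlet problem among genuine $p$-harmonic functions. In the opposite direction, we prove that the singular set has no isolated points if $p\le 2$ or $p\ge n$. The construction does not use convex integration.
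\end{abstract}

\maketitle

\noindent\textbf{Keywords:} very weak solutions, $p$-Laplace equation, removable singularities, stream functions.

\medskip\noindent
{\sc MSC (2020): 35D30, 35J92, 35B60, 31C45.}

\section{Introduction}

Let $1<p<\infty$, $n\ge2$, and let $\Omega\subset\R^n$ be open. A weak solution $u\in W^{1,p}_{\rm loc}(\Omega)$ of
\begin{equation}\label{plap}
\dv(|Du|^{p-2}Du)=0\qquad\text{in }\Omega
\end{equation}
is called $p$-harmonic. Such functions are locally of class $C^{1,\alpha}$, see \cite{Ur,DB,T}. Much less integrability is needed to write the equation. A function $u\in W^{1,r}_{\rm loc}(\Omega)$, $r\ge\max\{1,p-1\}$, which satisfies \eqref{plap} in the sense of distributions is called a \emph{very weak solution}. We define its \emph{singular set} by
\[
\Sing(u)\doteq\{x\in\Omega:\ |Du|^p\text{ is not integrable on any neighborhood of }x\}.
\]
This set is relatively closed, and $u$ is $p$-harmonic on its complement.

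For $p=2$ the singular set is empty by Weyl's lemma. Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le93} proved that it is empty for every $p$ if $r$ is close to $p$; see \cite{SS} for recent quantitative versions. It was conjectured in \cite{IS} that $r>\max\{1,p-1\}$ is enough. Colombo and Tione \cite{CT} disproved this for each $p\ne2$ by convex integration, and their method was developed further in \cite{KMSX,Sch}.

The solution of \cite{CT} has $\Sing(u)=\Omega$. This leaves open the case that matters for removable singularities, in which $u$ is already known to be $p$-harmonic outside a small closed set. We therefore ask how small a nonempty singular set can be. Our first result rules out points in a range of exponents which, in the plane, contains every $p$.

\begin{theorem}\label{rigid}
Assume that $1<p\le2$ or $p\ge n$. Let $u\in W^{1,r}_{\rm loc}(\Omega)$, $r>\max\{1,p-1\}$, be a very weak solution of \eqref{plap}. Then $\Sing(u)$ has no isolated points. In particular, if $\Sing(u)$ is at most countable, then $u$ is $p$-harmonic in $\Omega$.
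\end{theorem}

Linear equations with measurable coefficients behave differently: Serrin's pathological solution in the plane \cite{Se} is singular at exactly one point. Theorem \ref{rigid} assumes neither a sign on $u$, as in \cite{Se2}, nor a bound by the fundamental solution, as in \cite{KV}. For $n=2$, isolated singularities were studied by Manfredi \cite{Ma}.

One might now expect the conjecture to hold whenever the singular set has zero length. Our main result shows that it does not, in any dimension.

\begin{theorem}\label{main}
Let $n\ge2$ and $p\in(1,\infty)$, $p\neq2$. Let $B\subset\R^n$ be the open ball having the segment $[0,1]\times\{0\}$ as a diameter. There exist $r>\max\{1,p-1\}$, a self-similar Cantor set $E\subset(0,1)$ of Hausdorff dimension $d<1$, and a very weak solution $u\in W^{1,r}(B)$ of \eqref{plap} such that
\begin{align}
\emptyset\ne\Sing(u)&\subset E\times\{0\}&&\text{if }p>2,\label{caseA}\\
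\emptyset\ne\Sing(u)&\subset E\times\{0\}\times\R^{n-2}&&\text{if }1<p<2.\label{caseB}
\end{align}
\end{theorem}

Thus, for $p>2$, the singular set is compact, totally disconnected and of dimension less than one, however large $n$ is. If $2<p\le n-1$ it even has zero $p$-capacity. By contrast, adding variables to a planar example never gives dimension less than $n-2$. For $p\ge n$ the two theorems are complementary: no countable closed set can carry the singularity, but a Cantor subset of a segment can.

In case \eqref{caseB} the singular set lies on the boundary of a half-space. This shows that the loss of uniqueness below the energy exponent does not come only from the distributional formulation of the equation.

\begin{corollary}\label{cor}
Let $1<p<2$ and let $B^+\subset\R^2$ be a half-disc. There exist $r>1$ and two different functions in $W^{1,r}(B^+)$ which are both $p$-harmonic in $B^+$ and have the same Lipschitz trace on $\partial B^+$.
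\end{corollary}

Some questions are not settled here. We do not find the least dimension of a nonempty singular set, and we do not prove Theorem \ref{rigid} for $2<p<n$. Also, our exponent $r$ is close to $\max\{1,p-1\}$, and no claim is made about the optimal one.

Instead of laminates, the proof of Theorem \ref{main} uses the comparison principle for a stream function. The mechanism belongs to the circle of ideas started by Wolff's counterexample to Fatou's theorem \cite{W}. Lewis \cite{Le88} carried Wolff's result to $p<2$ by means of stream functions, see also \cite{AL}. The work closest to ours is that of Llorente, Manfredi and Wu \cite{LMW}, who proved that $p$-harmonic measure on the line is not additive on null sets. Homogeneous barriers were used to estimate the $p$-harmonic measure of small boundary balls in \cite{LMTW}. Here we need a gain at a fixed ratio of scales, in order to reach $d<1$ and $r>\max\{1,p-1\}$. We also need it for a weighted equation, in order to put the singularity on a line of $\R^n$. The plan of the proof is described in Section \ref{outline}.

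\section{Can a very weak solution have an isolated singularity?}\label{sec:rigid}

In this section we prove Theorem \ref{rigid}. The main point is that $u$ cannot be unbounded both from above and from below. To see this we estimate the product of its positive and negative parts, in the spirit of Alt, Caffarelli and Friedman \cite{ACF}. We do so by doubling the variables, as in Ishii and Lions \cite{IL}.

\begin{proof}[Proof of Theorem \ref{rigid}]
A nonempty, countable, relatively closed subset of $\Omega$ has an isolated point, so the second assertion follows from the first. We may then suppose that $u\in W^{1,r}(B_2)$ is $p$-harmonic in $B_2\setminus\{0\}$, and we must show that $0\notin\Sing(u)$.

In Steps 1--3 we prove that $u$ is bounded from one side in $B_1$. This is clear if $r>n$. Assume therefore that $r\le n$ and that $u$ is unbounded from both sides.

\medskip\noindent\emph{Step 1: a two-point function.} Set
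\[
b\doteq\frac{n-p}{p-1},\qquad \beta_0\doteq\frac1{\max\{1,p-1\}}.
\]
The hypothesis on $p$ gives $(p-2)b\le0$. Moreover $b+\beta_0\ge n\beta_0-1>\frac nr-1\ge0$. Hence we can fix $k$ and $\beta$ with
\[
\max\Big\{b,\frac nr-1\Big\}<k<b+\beta<b+\beta_0.
\]
In particular $k>0$ and $0<\beta<1$. The interior gradient estimate gives $|Du(x)|\le C|x|^{-n/r}$ for $0<|x|\le1$. Therefore $v(x)\doteq u(x/|x|^2)$ satisfies
\[
|v(x)|\le C|x|^k,\qquad |Dv(x)|\le C|x|^{k-1}\qquad\text{for }|x|\ge1 .
\]
Take $c>\max_{\partial B_1}|v|$, and put $v_1\doteq(v-c)_+$ and $v_2\doteq(-v-c)_+$. For $|x_1|,|x_2|\ge1$ define
\[
\Phi(x_1,x_2)\doteq\frac{v_1(x_1)\,v_2(x_2)}{|x_1-x_2|^{2\beta}|x_1|^b|x_2|^b}.
\]
This function vanishes near the diagonal, and it is not identically zero.

Let $R=\max\{|x_1|,|x_2|\}$. If $\min\{|x_1|,|x_2|\}\le R/2$, then $\Phi\le CR^{2(k-b-\beta)}$, because $k>b$. Otherwise the same bound follows from the inequality
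\[
v_1(x_1)+v_2(x_2)\le v(x_1)-v(x_2)\le CR^{k-1}|x_1-x_2|,
\]
valid where $\Phi>0$. So $\Phi$ tends to zero at infinity. It has a positive maximum at some pair $(x_1,x_2)$ with $x_1\ne x_2$ and $|x_1|,|x_2|>1$.

\medskip\noindent\emph{Step 2: a differential inequality.} By \cite{JLM}, $p$-harmonic functions are viscosity solutions of the normalized $p$-Laplace equation. After the inversion this means that
\[
\Delta v+(p-2)\,D^2v\,\nu\cdot\nu+2(p-n)\frac{x\cdot Dv}{|x|^2}=0,\qquad\nu=\frac{Dv}{|Dv|},
\]
in the viscosity sense. For a jet with zero gradient, the corresponding inequality holds for some unit vector $\nu$.

On $\{v_i>0\}$ let $w_i\doteq\log v_i-b\log|x|$. Substituting, and using $p-n=-(p-1)b$, we find that every $(g,X)$ in the closed superjet of $w_i$ at $x$ satisfies
\[
\tr X+(p-2)X\nu\cdot\nu+(p-1)|g|^2+\frac{2(p-2)b}{|x|^2}\Big(1-\frac{(x\cdot\nu)^2}{|x|^2}\Big)\ge0 .
\]
Here $\nu$ is a unit vector, parallel to $g+bx/|x|^2$ whenever the latter is nonzero. Since $(p-2)b\le0$, we get
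\begin{equation}\label{visc}
\tr X+(p-2)X\nu\cdot\nu+(p-1)|g|^2\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3: the contradiction.} The function $w_1(x_1)+w_2(x_2)-2\beta\log|x_1-x_2|$ has a local maximum at the pair found in Step 1. Write
\[
z=x_1-x_2,\qquad e=\frac z{|z|},\qquad g=\frac{2\beta e}{|z|},\qquad Z=\frac{2\beta}{|z|^2}(I-2e\otimes e).
\]
Let $\delta>0$. By \cite[Theorem 3.2]{CIL} there are $(g,X_1)$ and $(-g,X_2)$ in the closed superjets of $w_1$ at $x_1$ and of $w_2$ at $x_2$ such that
\begin{equation}\label{sums}
X_1\xi_1\cdot\xi_1+X_2\xi_2\cdot\xi_2\le Z(\xi_1-\xi_2)\cdot(\xi_1-\xi_2)+\delta\qquad\text{for all unit vectors }\xi_1,\xi_2 .
\end{equation}
Let $\nu_1,\nu_2$ be the corresponding vectors in \eqref{visc}.

We claim that $e,\nu_1,\nu_2$ lie in a two-dimensional subspace $\Pi$. If both $g+bx_1/|x_1|^2$ and $-g+bx_2/|x_2|^2$ are nonzero, the three vectors lie in the span of $x_1,x_2$. If exactly one vanishes, then $x_1$ and $x_2$ are parallel to $e$, and so is one of the $\nu_i$. They cannot both vanish, since this would give $x_2=-x_1$ and $b+\beta=0$.

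Put $\mu=\min\{1,p-1\}$. On $\Pi$ we can write
\[
I+(p-2)\nu_i\otimes\nu_i=\mu I+|p-2|\,\zeta_i\otimes\zeta_i ,
\]
where $\zeta_i=\nu_i$ if $p\ge2$, and $\zeta_i\in\Pi$ is a unit vector orthogonal to $\nu_i$ if $p<2$. The vectors $\zeta_1+\zeta_2$ and $\zeta_1-\zeta_2$ are orthogonal, and $Z$ has zero trace on $\Pi$. After changing the sign of $\zeta_2$ if needed, we thus have $Z(\zeta_1-\zeta_2)\cdot(\zeta_1-\zeta_2)\le0$.

Now add the inequalities \eqref{sums} for the following pairs:
\begin{itemize}
\item $(\zeta_1,\zeta_2)$, with weight $|p-2|$;
\item $(e,-e)$ and $(e',e')$, with weight $\mu$, where $e,e'$ is an orthonormal basis of $\Pi$;
\item $(f,f)$, with weight $1$, for $f$ in an orthonormal basis of $\Pi^\perp$.
\end{itemize}
Together with \eqref{visc}, this yields
\[
-\frac{8(p-1)\beta^2}{|z|^2}\le\sum_{i=1}^2\big(\tr X_i+(p-2)X_i\nu_i\cdot\nu_i\big)\le-\frac{8\mu\beta}{|z|^2}+C\delta .
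\]
Letting $\delta\to0$ gives $\beta\ge\mu/(p-1)=\beta_0$, against the choice of $\beta$.

\medskip\noindent\emph{Step 4: conclusion.} We may now assume that $u$ is bounded below in $B_1$. Let $\ell\doteq\liminf_{x\to0}u(x)$. Since $|Du|^{p-1}\in L^1$, we may test \eqref{plap} with Lipschitz functions of compact support.

Suppose $\ell=+\infty$, and let $c>\max_{\partial B_1}u$. Then $\varphi=\min\{(u-c)_+,1\}$ is an admissible test function in $B_1$, and we get $D\varphi=0$. This is impossible, because $\varphi=1$ near $0$ and $\varphi=0$ near $\partial B_1$.

So $\ell$ is finite. For $\delta>0$, the function $u-\ell+\delta$ is positive near $0$, and its minimum is at most $2\delta$ on a sequence of spheres shrinking to $0$. Harnack's inequality on these spheres and the maximum principle between them give $\limsup_{x\to0}u\le\ell+C\delta$. Hence $u(x)\to\ell$ as $x\to0$.

Finally, test with $\chi^p\,{\rm sgn}(u-\ell)(|u-\ell|-\delta)_+$, where $0\le\chi\in C^\infty_c(B_1)$. This function vanishes near $0$, and we obtain
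\[
\int_{\{|u-\ell|>\delta\}}\chi^p|Du|^p\le p^p\int_{B_1}|u-\ell|^p|D\chi|^p .
\]
Letting $\delta\to0$ shows that $0\notin\Sing(u)$.
\end{proof}

\section{Stream functions: outline of the proof of Theorem \ref{main}}\label{outline}

Both cases of Theorem \ref{main} come from one problem in the half-plane $H\doteq\{(x,y)\in\R^2:y>0\}$. We set
\[
(s,m)\doteq\Big(\frac p{p-1},\,n\Big)\ \text{ if }p>2,\qquad (s,m)\doteq(p,2)\ \text{ if }p<2,\qquad a\doteq(m-2)(s-1)\ge0 .
\]
In both cases $1<s<2$. The equation we study is
\begin{equation}\label{S}
\dv\big(y^{-a}|D\psi|^{s-2}D\psi\big)=0 .
\end{equation}
If $p<2$, this is the planar $p$-Laplace equation, and $u$ will be the odd reflection of $\psi$. If $p>2$, it is the equation for the Stokes stream function of an axially symmetric $p$-harmonic function in $\R^n$, with $y$ the distance from the axis. In either case $u$ will solve \eqref{plap} across $\{y=0\}$ because $\psi$ has zero trace in $L^1$. We therefore need a nonzero solution of \eqref{S} with zero trace and with a gradient slightly better than integrable.

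\begin{prop}\label{stream}
There exist $t>1$, a self-similar Cantor set $E\subset(0,1)$ of dimension $d<1$, and a nonnegative solution $\psi\in C^1(H)$ of \eqref{S}, $1$-periodic in $x$, with the following properties. Let $F\doteq E+\Z$, $G\doteq y^{2-m}|D\psi|$ and $d\omega\doteq y^{m-2}dx\,dy$. Then:
\begin{enumerate}
\item[(i)] $\int_{K\cap H}G^s\,d\omega<\infty$ for every compact $K\subset\overline H\setminus(F\times\{0\})$;
\item[(ii)] $\int_{K\cap H}G^t\,d\omega<\infty$ for every compact $K\subset\overline H$;
\item[(iii)] $\int_0^1\psi(x,y)\,dx\to0$ as $y\to0$;
\item[(iv)] $\max_x\psi(x,y)\ge1$ for all sufficiently small $y>0$.
\end{enumerate}
\end{prop}

Here is the idea. We build $F$ by removing, at each step, a proportion $\eta$ of what is left, in the form of many equally spaced gaps. Let $\psi_j$ be the solution whose boundary values are roughly the indicator function of the $j$-th generation. For the Laplace equation, $\psi_j$ would be of size $(1-\eta)^j$ at unit height, like the $L^1$ norm of its boundary values.

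For $s<2$, a gap of width $\eta$ has an effect of order only $\eta^\gamma$ at unit distance, with $\gamma>1$. This is shown in Section \ref{barriers}. In Section \ref{gaps} we prove the same bound for a long row of gaps. It follows that $\psi_j$ is at least $(1-C\eta^\gamma)^j$ at a fixed height, which is exponentially larger than $(1-\eta)^j$. In Section \ref{end} we normalize $\psi_j$, pass to the limit, and deduce Theorem \ref{main}.

We will use some standard facts, see \cite[Chapters 3 and 6]{HKM} and \cite{DB,T}. On sets compactly contained in $H$, the weight $y^{-a}$ is smooth and positive. There, weak solutions of \eqref{S} satisfy the comparison principle, Harnack's inequality and interior $C^{1,\alpha}$ estimates. Finite energy solutions with Lipschitz data on a line $\{y=h\}$, $h>0$, are continuous up to that line. The equation is invariant under horizontal translations, under dilations, and under $\psi\mapsto c_1\psi+c_2$.

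\section{Two barriers}\label{barriers}

In this section and in the next, constants depend only on $m$ and $s$ unless we say otherwise. Let $\psi$ be smooth with $D\psi\ne0$, and let $\xi$ be a unit vector orthogonal to $D\psi$. The left-hand side of \eqref{S} equals $y^{-a}|D\psi|^{s-2}\mathcal N\psi$, where
\begin{equation}\label{N}
\mathcal N\psi\doteq(s-1)\Big(\Delta\psi-\frac{m-2}y\,\partial_y\psi\Big)+(2-s)\,D^2\psi\,\xi\cdot\xi .
\end{equation}
So $\psi$ is a supersolution where $\mathcal N\psi\le0$. The second order coefficients of $\mathcal N$ form a matrix with eigenvalues $s-1$ and $1$.

\subsection{Decay near the boundary}

\begin{lemma}\label{decay}
Let $0<h<L$ and $M\ge0$, and let $U$ be an open subset of $Q\doteq(x_0-L,x_0+L)\times(h,L)$. Let $w\in C(\overline U)$ solve \eqref{S} in $U$. Suppose that $w\le M$, and that $w\le0$ at the points of $\partial U$ which are not on the top or on the lateral sides of $Q$. Then, with $K_0\doteq8/(s-1)$,
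\[
w(x_0,y)\le K_0M\sqrt{y/L}\qquad\text{whenever }(x_0,y)\in\overline U .
\]
\end{lemma}

\begin{proof}
By invariance we may take $x_0=0$ and $L=1$. The function $W=x^2+K_0\sqrt y$ has $\partial_yW>0$ and a diagonal Hessian. Hence, in $Q$,
\[
\mathcal NW\le2-\tfrac14(s-1)K_0\,y^{-3/2}\le0 .
\]
Moreover $W\ge0$, and $W\ge1$ on the top and on the lateral sides of $Q$. By comparison, $w\le MW$ in $\overline U$.
\end{proof}

\subsection{The effect of one gap}

The next lemma is the place where $p\ne2$ is used. Since $s<2$, we can fix $\gamma\in(1,2)$ so close to $1$ that
\begin{equation}\label{gamma}
\kappa\doteq(2-s)\gamma-(s-1)(\gamma-1)(\gamma+m-1)>0 .
\end{equation}

\begin{lemma}\label{dipole}
There is $R_0\ge4$ such that
\[
\Theta(x,y)\doteq\frac{(y+1)^{m-1}}{|(x,y+1)|^{\gamma+m-1}}
\]
is a supersolution of \eqref{S} in $H\cap\{|(x,y)|>R_0\}$.
\end{lemma}

\begin{proof}
In polar coordinates let $\Theta_0=\rho^{-\gamma}\sin^{m-1}\theta$, so that $\Theta(x,y)=\Theta_0(x,y+1)$. Put $g(\theta)=(m-1)\cot\theta$. In the polar frame,
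\[
\frac{\rho\,D\Theta_0}{\Theta_0}=(-\gamma,g),\qquad
\frac{\rho^2D^2\Theta_0}{\Theta_0}=\begin{pmatrix}\gamma(\gamma+1)&-(\gamma+1)g\\-(\gamma+1)g&g'+g^2-\gamma\end{pmatrix}.
\]
In particular $D\Theta_0\ne0$. For the first term of \eqref{N} we compute
\[
\frac{\rho^2}{\Theta_0}\Big(\Delta\Theta_0-\frac{m-2}y\partial_y\Theta_0\Big)=\gamma^2+g'+g^2-(m-2)(g\cot\theta-\gamma)=(\gamma-1)(\gamma+m-1).
\]
For the second, $\xi$ is parallel to $(g,\gamma)$ and $g'<0$, so
\[
\frac{\rho^2}{\Theta_0}\,D^2\Theta_0\,\xi\cdot\xi=-\gamma+\frac{\gamma^2g'}{\gamma^2+g^2}\le-\gamma .
\]
Thus $\mathcal N\Theta_0\le-\kappa\rho^{-2}\Theta_0$.

Now let $(\rho,\theta)$ be the polar coordinates of $(x,y+1)$, and assume $\rho\ge4$. The vertical translation changes only the first order term of $\mathcal N$. Therefore
\[
\mathcal N\Theta\le-\frac{\kappa\,\Theta}{\rho^2}-\frac{a\,\partial_y\Theta}{y(y+1)},\qquad\text{where}\quad
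\partial_y\Theta=\frac{(m-1)-(\gamma+m-1)\sin^2\theta}{\rho\sin\theta}\,\Theta .
\]
If $\sin\theta\le\frac12$, then $\partial_y\Theta\ge0$, and so $\mathcal N\Theta\le0$. If $\sin\theta>\frac12$, then $y\ge\rho/4$, and $\mathcal N\Theta\le(-\kappa\rho^{-2}+C\rho^{-3})\Theta$. This is negative for large $\rho$.
\end{proof}

\begin{lemma}\label{onegap}
Let $0<h\le\eta<1/(8R_0)$ and $M\ge0$. Let $w\le1$ be a solution of \eqref{S} in $\{y>h\}$, continuous up to $\{y=h\}$. Suppose that $w(x,h)\le0$ for $\eta\le|x|\le\frac14$, and that $w\le M$ where $|(x,y)|=\frac14$. Then
\[
w\le M+C\eta^\gamma\qquad\text{on }\Big\{y\ge h,\ \tfrac18\le|(x,y)|\le\tfrac14\Big\}.
\]
\end{lemma}

\begin{proof}
Compare $w$ with
\[
M+(R_0+1)^{\gamma+m-1}\,\Theta(x/\eta,y/\eta)
\]
in the region $\{y>h,\ R_0\eta<|(x,y)|<\frac14\}$. This supersolution is at least $1$ on the inner arc and at least $M$ on the outer one. On the flat part of the boundary we have $|x|\ge\eta$, hence $w\le0$. The conclusion follows from the bound $\Theta(x,y)\le|(x,y)|^{-\gamma}$.
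\end{proof}

\section{Rows of gaps and definition of the Cantor set}\label{gaps}

\subsection{The effect of a long row of gaps}

Since the equation is nonlinear, the effects of different gaps cannot be added. We use a contraction argument instead. Define the periodic sets
\[
P\doteq\big[\tfrac\eta2,1-\tfrac\eta2\big]+\Z,\qquad P'\doteq[\eta,1-\eta]+\Z .
\]

\begin{lemma}\label{row}
There are $\eta_0>0$ and $C_1>0$ such that for each $\eta\in(0,\eta_0)$ there is $L=L(\eta)$ with the following property. Let $0<h\le\eta$ and $x_0\in\R$. Let $w\le1$ be a solution of \eqref{S} in $\{y>h\}$, continuous up to $\{y=h\}$, such that
\[
w(x,h)\le0\qquad\text{for all }x\in P'\text{ with }|x-x_0|\le L .
\]
Then $w(x_0,1)\le C_1\eta^\gamma$.
\end{lemma}

\begin{proof}
Let $y_0\doteq(8K_0)^{-2}$, $\eta_0\doteq\min\{y_0/2,1/(8R_0)\}$ and $\ell\doteq\eta^{-4}$. For $\varrho>0$, denote by $O_\varrho$ the set of points of $\{y\ge h\}$ at distance at least $\varrho$ from $\Z\times\{0\}$. Set
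\[
M(R)\doteq\sup\big\{w_+(x,y):\ (x,y)\in O_{1/4},\ y\le1,\ |x-x_0|\le R\big\}\le1 .
\]
We claim that there is $\vartheta\in(0,1)$, depending only on $m$ and $s$, such that
\begin{equation}\label{contr}
M(R-2\ell)\le\vartheta\big(M(R)+C\eta^\gamma\big)\qquad\text{for }2\ell\le R\le L .
\end{equation}
Given the claim, choose an integer $J$ with $\vartheta^J\le\eta^2$, and put $L=2\ell J$. Iterating \eqref{contr} gives $w(x_0,1)\le M(0)\le C_1\eta^\gamma$.

To prove \eqref{contr}, we first extend the bound $M(R)$ to a larger region. Let $(x,y)\in O_{1/4}$ with $y\le2$ and $|x-x_0|\le R-\ell$. Apply Lemma \ref{decay} to $w-M(R)$, in the part of $(x-\ell,x+\ell)\times(h,\ell)$ lying in the interior of $O_{1/4}$. We get
\[
w(x,y)\le M(R)+K_0\sqrt{2/\ell}\le M(R)+C\eta^\gamma .
\]
The points of $O_{1/8}\setminus O_{1/4}$ are covered by Lemma \ref{onegap}. Altogether,
\begin{equation}\label{Mprime}
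w\le M'\doteq M(R)+C\eta^\gamma\qquad\text{on }O_{1/8}\cap\{y\le2,\ |x-x_0|\le R-\ell\}.
\end{equation}

Now let $(x,y)\in O_{1/4}$ with $y\le1$ and $|x-x_0|\le R-2\ell$. Suppose first that $y\le y_0$. Then $\dist(x,\Z)>\frac3{16}$. So the rectangle $(x-\frac1{16},x+\frac1{16})\times(h,\frac1{16})$ lies in the region of \eqref{Mprime}, and $w\le0$ on its bottom. Lemma \ref{decay} gives
\[
w(x,y)\le4K_0\sqrt{y_0}\,M'=\tfrac12M' .
\]

Suppose next that $y>y_0$, and let $x'$ be a point of $\Z+\frac12$ nearest to $x$. The argument just given shows that $w(x',y_0)\le M'/2$. Join $(x,y)$ to $(x',y_0)$ by a horizontal segment followed by a vertical one. This path has length at most $2$ and stays in $O_{1/4}\cap\{y_0\le y\le1\}$. By \eqref{Mprime}, $M'-w$ is a nonnegative solution in its $y_0/4$-neighborhood. Harnack's inequality gives $M'-w(x,y)\ge cM'$, with $c=c(m,s)>0$.

Hence \eqref{contr} holds with $\vartheta=\max\{\frac12,1-c\}$.
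\end{proof}

\subsection{Choice of the parameters}

As $\gamma>1$, we can fix $\eta\in(0,\eta_0)$, with $1/\eta$ an integer, such that
\begin{equation}\label{eta}
C_1\eta^\gamma+2K_0\eta^2\le\frac\eta4 .
\end{equation}
We then set $h\doteq\eta^5$, and we fix an integer multiple $N$ of $2/\eta$ with
\begin{equation}\label{Nlarge}
\frac{\eta N}4\ge L(\eta),\qquad hN\ge1 .
\end{equation}
From now on constants may also depend on $\eta$ and $N$. Define $d$ and $\tau$ by
\begin{equation}\label{dtau}
N^{d}=(1-\eta)N,\qquad N^{-\tau}=1-\frac\eta2 .\qquad\text{Then}\quad 0<\tau<1-d .
\end{equation}
Finally, let $F_0\doteq\R$ and
\[
F_j\doteq\{x\in\R:\ N^ix\in P\text{ for }0\le i<j\},\qquad F\doteq\bigcap_jF_j,\qquad E\doteq F\cap[0,1].
\]
The set $F_j\cap[0,1]$ is a union of $N^{dj}$ intervals of the form $N^{-j}[l,l+1]$, $l\in\Z$. We call them, and their integer translates, the \emph{cells} of $F_j$. Thus $E\subset(0,1)$ is a self-similar Cantor set of dimension $d<1$, and $F=E+\Z$.

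\section{The induction and the end of the proof}\label{end}

\subsection{From one generation to the previous one}

\begin{prop}\label{step}
Let $\psi\ge0$ be a solution of \eqref{S} in $\{y>h/N\}$, continuous up to the boundary. Suppose that
\[
\psi(x,h/N)\ge1\qquad\text{for all }x\in\big[\tfrac\eta2,1-\tfrac\eta2\big]\text{ with }Nx\in P' .
\]
Then $\psi(x,h)\ge1-\eta/4$ for all $x\in[\eta,1-\eta]$.
\end{prop}

\begin{proof}
Let $w(x,y)\doteq1-\psi(x/N,y/N)$, and fix $x_0\in[\eta N,(1-\eta)N]$. Then $w\le1$, and $w(x,h)\le0$ for all $x\in P'$ with $|x-x_0|\le\eta N/2$. By \eqref{Nlarge} and Lemma \ref{row},
\[
w(x,1)\le C_1\eta^\gamma\qquad\text{for }|x-x_0|\le\eta N/4 .
\]
Apply Lemma \ref{decay} to $w-C_1\eta^\gamma$ in the rectangle $\{|x-x_0|<\eta N/4,\ 1<y<\eta N/4\}$. Using $h=\eta^5$ and \eqref{eta}, we obtain
\[
w(x_0,hN)\le C_1\eta^\gamma+K_0\sqrt{4h/\eta}\le\frac\eta4 .\qedhere
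\]
\end{proof}

\subsection{The singular stream function}

\begin{proof}[Proof of Proposition \ref{stream}]
\emph{Step 1: approximate solutions.} Fix a $1$-periodic Lipschitz function $\phi$ with $0\le\phi\le1$, $\phi=1$ on $P'$ and $\phi=0$ outside $P$. Put
\[
h_j\doteq hN^{-j},\qquad f_j(x)\doteq\mathbf 1_{F_j}(x)\,\phi(N^jx).
\]
Each $f_j$ is Lipschitz, since $\phi$ vanishes near the integers. Let $\psi_j$ minimize
\[
\int_0^1\!\!\int_{h_j}^\infty y^{-a}|D\psi|^s\,dy\,dx
\]
among functions which are $1$-periodic in $x$ and have trace $f_j$ on $\{y=h_j\}$. The minimizer exists by the direct method and is unique by strict convexity. It solves \eqref{S} and is continuous up to the boundary. By truncation, $0\le\psi_j\le1$ and
\begin{equation}\label{mono}
y\mapsto\max_x\psi_j(x,y)\quad\text{is nonincreasing.}
\end{equation}

Taking the minimum and the maximum of two minimizers shows that ordered data give ordered minimizers. By uniqueness, $N^{-i}$-periodic data give an $N^{-i}$-periodic minimizer. Since $f_j(x)\le f_{j-i}(N^ix)$, we conclude that
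\begin{equation}\label{selfsim}
\psi_j(x,y)\le\psi_{j-i}(N^ix,N^iy)\qquad\text{for }0\le i\le j,\ y\ge h_j .
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound.} We claim that for $0\le i\le j$,
\begin{equation}\label{lower}
\psi_j(x,h_i)\ge\Big(1-\frac\eta4\Big)^{j-i}\qquad\text{whenever }x\in F_i\text{ and }N^ix\in P' .
\end{equation}
For $i=j$ this is the boundary condition. Assume it for $i+1$, and map a cell of $F_i$ onto $[0,1]$ by a translation and a dilation. The part of the cell lying in $F_{i+1}$ becomes $[\frac\eta2,1-\frac\eta2]$. The heights $h_{i+1}$ and $h_i$ become $h/N$ and $h$. So Proposition \ref{step} gives \eqref{lower} for $i$.

\medskip\noindent\emph{Step 3: normalization and limit.} Let $M_j\doteq\max_x\psi_j(x,h)$. By \eqref{lower} with $i=0$ and by \eqref{dtau},
\[
M_jN^{\tau j}\ge\Big(\frac{1-\eta/4}{1-\eta/2}\Big)^j\longrightarrow\infty .
\]
Hence there are infinitely many $j$ with $M_jN^{\tau j}=\max_{i\le j}M_iN^{\tau i}$. We consider only these indices, and we set $\tilde\psi_j\doteq\psi_j/M_j$. By \eqref{mono} and \eqref{selfsim}, on $\{y\ge h_i\}$ we have $\tilde\psi_j\le M_{j-i}/M_j\le N^{\tau i}$ for $0\le i\le j$. Therefore
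\begin{equation}\label{growth}
0\le\tilde\psi_j(x,y)\le C\max\{1,y^{-\tau}\}\qquad\text{for }y\ge h_j ,
\end{equation}
with $C$ independent of $j$.

By the interior estimates, a subsequence converges in $C^1_{\rm loc}(H)$ to a periodic solution $\psi$ which obeys the same bound. Moreover $\max_x\psi(x,h)=1$, and \eqref{mono} passes to the limit. This proves (iv).

\medskip\noindent\emph{Step 4: the energy away from $F$.} Let $0<\varrho\le1$, and suppose that $[x_0-2\varrho,x_0+2\varrho]$ does not meet $F$. We show that
\begin{equation}\label{box}
\int_{x_0-\varrho}^{x_0+\varrho}\!\int_0^\varrho y^{-a}|D\psi|^s\,dy\,dx\le C\varrho^{\,2-a-s-\tau s}.
\end{equation}
For large $j$, $f_j$ vanishes on $[x_0-2\varrho,x_0+2\varrho]$. Over this interval we extend $\tilde\psi_j$ by zero below the height $h_j$, and we put
\[
v(x,y)\doteq\varrho^\tau\tilde\psi_j(x_0+\varrho x,\varrho y),\qquad Q_R\doteq(-R,R)\times(0,R),\qquad e(R)\doteq\int_{Q_R}y^{-a}|Dv|^s .
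\]
Then $e(2)<\infty$, and $v\le Cy^{-\tau}$ on $Q_2$ by \eqref{growth}. Let $1\le R<R'\le2$. Since $v$ has zero boundary values at the bottom, Caccioppoli's inequality gives
\[
e(R)\le\frac C{(R'-R)^s}\int_{Q_{R'}}y^{-a}v^s .
\]
By H\"older's inequality and $a\ge0$,
\begin{equation}\label{hardy}
y^{-a}v(x,y)^s\le y^{s-1}\int_0^y\sigma^{-a}|\partial_yv(x,\sigma)|^s\,d\sigma .
\end{equation}
We use \eqref{hardy} for $y<\delta$, and the bound $v\le Cy^{-\tau}$ for $y\ge\delta$. For $0<\delta<1$ this yields
\[
e(R)\le\frac C{(R'-R)^s}\big(\delta^se(R')+\delta^{-a-\tau s}\big).
\]
Taking for $\delta$ a small multiple of $R'-R$, we get
\[
e(R)\le\tfrac12e(R')+C(R'-R)^{-s-a-\tau s}.
\]
By the iteration lemma \cite[Lemma 6.1]{Gi}, a bounded function with this property satisfies $e(1)\le C$, with a constant independent of $e(2)$. Scaling back and using Fatou's lemma proves \eqref{box}. From \eqref{hardy} we also obtain
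\begin{equation}\label{trace}
\int_{x_0-\varrho}^{x_0+\varrho}\psi(x,y)^s\,dx\to0\qquad\text{as }y\to0 .
\end{equation}
Since $G^sd\omega=y^{-a}|D\psi|^sdx\,dy$, assertion (i) follows from \eqref{box}.

\medskip\noindent\emph{Step 5: integrability up to $F$.} Note that $2-a-s=m-(m-1)s$. Let $z=(x,y)$ with $0<y\le1$, and let $\varrho$ be the distance of $z$ from $F\times\{0\}$. Then
\begin{equation}\label{whitney}
\int_{B_{\varrho/20}(z)\cap H}G^s\,d\omega\le C\varrho^{\,m-s(m-1+\tau)} .
\end{equation}
Indeed, if $y\le\varrho/10$, this follows from \eqref{box} with $\varrho/4$ in place of $\varrho$. If $y>\varrho/10$, it follows from the interior Caccioppoli inequality and \eqref{growth}.

For $i\ge0$, let $A_i$ be the set of points of $(0,1)^2$ whose distance from $F\times\{0\}$ lies in $(N^{-i},N^{1-i}]$. Since $F_i$ has $N^{di}$ cells per period, $A_i$ is covered by $CN^{di}$ discs of radius $N^{-i}/20$ with centers in $A_i$. Hence, by \eqref{whitney},
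\[
\omega(A_i)\le CN^{i(d-m)},\qquad\int_{A_i}G^s\,d\omega\le CN^{i(d-m)}N^{is(m-1+\tau)} .
\]
For $1\le t\le s$, H\"older's inequality gives
\[
\int_{A_i}G^t\,d\omega\le CN^{i\,(d-m+t(m-1+\tau))}.
\]
For $t=1$ the number in parentheses is $d-1+\tau$, which is negative by \eqref{dtau}. It is therefore negative for some $t>1$ as well. Summing over $i$ proves (ii).

Finally, $G\,d\omega=|D\psi|\,dx\,dy$, so $\psi\in W^{1,1}((0,1)^2)$. Thus $\psi(\cdot,y)$ has a limit in $L^1(0,1)$ as $y\to0$. By \eqref{trace}, this limit vanishes almost everywhere outside the null set $E$. This proves (iii).
\end{proof}

\subsection{Back to the $p$-Laplace equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$, $t$, $E$ and $F$ be given by Proposition \ref{stream}.

\medskip\noindent\fbox{The case $p>2$.} Write the points of $\R^n$ as $(x,x')\in\R\times\R^{n-1}$, and let $y=|x'|$. By \eqref{S}, the continuous field $y^{-a}|D\psi|^{s-2}(\partial_y\psi,-\partial_x\psi)$ is curl-free in $H$. It is therefore the gradient of some $U\in C^1(H)$. Define $u(x,x')\doteq U(x,|x'|)$. Since $(s-1)(p-1)=1$, away from the axis we have
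\[
V\doteq|Du|^{p-2}Du=y^{2-n}\Big(\partial_y\psi,\,-\partial_x\psi\,\frac{x'}y\Big),\qquad|Du|^{p-1}=G,\qquad|Du|^p=G^s .
\]

By (ii), $|Du|\in L^r_{\rm loc}(\R^n)$ with $r\doteq t(p-1)>p-1$. By Poincar\'e's inequality, $u$ belongs to $W^{1,r}$ of each half-ball $B_R\cap\{\pm x_n>0\}$. The two traces on $\{x_n=0\}$ agree, because $u$ is even in $x_n$. So $u\in W^{1,r}_{\rm loc}(\R^n)$.

Let $\varphi\in C^\infty_c(\R^n)$, and set $\bar\varphi(x,y)\doteq\int_{S^{n-2}}\varphi(x,y\sigma)\,d\sigma$, with the counting measure if $n=2$. This function is smooth up to $\{y=0\}$. Integrating by parts on $\{y>\delta\}$ and using (iii), we find
\[
\int_{\R^n}V\cdot D\varphi=\int_H\big(\partial_y\psi\,\partial_x\bar\varphi-\partial_x\psi\,\partial_y\bar\varphi\big)\,dx\,dy=-\lim_{\delta\to0}\int_\R\psi(x,\delta)\,\partial_x\bar\varphi(x,\delta)\,dx=0 .
\]
Thus $u$ is a very weak solution in $\R^n$, and $\Sing(u)\subset F\times\{0\}$ by (i).

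Suppose that $\Sing(u)$ is empty. Then $Du$ is locally bounded, so $D\psi$ is bounded on $(0,1)^2$. With (iii) this gives $\psi\le Cy$ there, which contradicts (iv). Since $Du$ is $1$-periodic in $x$, the singular set must meet $E\times\{0\}$. The restriction of $u$ to $B$ satisfies \eqref{caseA}.

\medskip\noindent\fbox{The case $1<p<2$.} Let first $n=2$. Now $G=|D\psi|$, and $\psi$ is $p$-harmonic in $H$. Define $u(x,y)\doteq{\rm sgn}(y)\,\psi(x,|y|)$ and $V\doteq|Du|^{p-2}Du$. By (ii) and (iii), $u\in W^{1,r}_{\rm loc}(\R^2)$ with $r\doteq t>1$.

For $\varphi\in C^\infty_c(\R^2)$ put $\varphi_o(x,y)\doteq\varphi(x,y)-\varphi(x,-y)$. By symmetry,
\[
\int_{\R^2}V\cdot D\varphi=\int_HV\cdot D\varphi_o .
\]
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Test the equation in $H$ with $\chi(y/\delta)\varphi_o$. Since $|\varphi_o|\le Cy$, we get
\[
\Big|\int_HV\cdot D\varphi_o\Big|\le C\int_{\{0<y<2\delta\}\cap\,{\rm spt}\,\varphi_o}|V|\longrightarrow0\qquad\text{as }\delta\to0 .
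\]
So $u$ is a very weak solution, and $\Sing(u)\subset F\times\{0\}$ by (i).

If $\Sing(u)$ were empty, $u$ would be continuous and would vanish on $\{y=0\}$, which contradicts (iv). By periodicity, the singular set meets $E\times\{0\}$. For $n\ge3$ we regard $u$ as a function independent of the last $n-2$ variables. This proves \eqref{caseB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u$ be the planar solution just constructed, and let $B^+=B\cap H$. Then $u\in W^{1,r}(B^+)$ is $p$-harmonic in $B^+$. Since $u$ is odd in $y$ and has a singular point in $B$, it does not belong to $W^{1,p}(B^+)$.

Let $\chi$ be a smooth function equal to $0$ near $E\times\{0\}$ and to $1$ near $\partial B$. Then $\chi u\in C^1(\overline B)$. It has the same trace as $u$ on $\partial B^+$, because both traces vanish on the diameter. The minimizer of the $p$-Dirichlet energy in $\chi u+W^{1,p}_0(B^+)$ is a second $p$-harmonic function with this trace. It lies in $W^{1,r}(B^+)$ because $r\le p$.
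\end{proof}

\end{document}
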